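# Nambu–Poisson cohomology of arbitrary analytic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monnier computed the Nambu–Poisson cohomology of a germ $f\,\partial_1\wedge\dots\wedge\partial_n$ when $f$ is quasihomogeneous of finite codimension, leaving the $C^\infty$ case partly open. We remove both hypotheses and settle the $C^\infty$ case. For every nonzero analytic germ $f$, with analytic, formal or smooth cochains, the dimension of the $k$-th group is the $k$-th Betti number of the complex complement of $\{f=0\}$ plus the dimension of the $k$-th Koszul cohomology of $df$. We also determine the dimensions of all of Monnier's twisted groups and prove global versions.

## 1. Introduction

Let $n\ge2$ and let $\Lambda=f\,\partial_1\wedge\dots\wedge\partial_n$ be a germ with $f(0)=0$. For $p\in\mathbb Z$, let $H^k_{f,p}$ be the cohomology of
$$\delta\alpha=f\,d\alpha-(k-p)\,df\wedge\alpha,\qquad \alpha\in\Omega^k .$$
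By [M1], $H_f^\bullet:=H^\bullet_{f,0}$ is the Nambu–Poisson cohomology of $\Lambda$. For $n=2$ it is the Poisson cohomology. The forms may be holomorphic, real analytic, formal or $C^\infty$; we call these *the four categories*. When $f$ is not a zero divisor, multiplication by $f^{p-k}$ identifies the complex with
$$K_p=(f^{p-k}\Omega^k,\ d)\subset\Omega^\bullet[1/f].$$

### Previous results

* Monnier [M1] computed $H^\bullet_f$ and most of the $H^k_{f,p}$ for $n\ge3$ and $f$ quasihomogeneous of finite codimension, in the formal and analytic categories. In the $C^\infty$ category he obtained some of the groups and expected the others to agree with the analytic ones. For quasihomogeneous plane curves see [M2, QZ].
* If a smooth $\Lambda$ on a manifold $M$ vanishes transversally along $S$, the cohomology is $H^k(M)\oplus H^{k-1}(S)$. This is due to Radko [Ra] for compact surfaces and to Monnier [M3] in general.
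* Goto [Go] and Pym–Schedler [PS, Thm 4.7] computed the Poisson cohomology of a complex surface whose degeneracy curve is reduced with quasihomogeneous singularities. The later account [MPS, §5.1] has the same hypothesis.
* For isolated holomorphic singularities, the use of the Brieskorn lattice [Br] to study top-degree forms with poles goes back to Varchenko [Va] and Karpishpan [Kp]. The complexes $K_p$ form the pole order filtration of [Di, Ch. 6], and comparing it with the Hodge filtration is an idea of Deligne and Dimca [DD]. We use both ideas.

### New results

Let $f\ne0$ be an analytic germ with $f(0)=0$. It need not be reduced. If $f$ is real, the following invariants are those of its complexification. Dimensions lie in $\mathbb N\cup\{\infty\}$, and $h^k$ denotes the $k$-th Betti number.

Let $U$ be the complement of $\{f=0\}$ in a Milnor ball, and let $\Phi_t\simeq\Phi$ be the Milnor fibres. Let $\kappa^k$ be the dimension of the monodromy-invariant part of $H^k(\Phi,\mathbb C)$. By the Wang sequence, $H^k(U)$ surjects onto this part, and
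$$h^k(U)=\kappa^k+\kappa^{k-1}.\tag{1.1}$$
Let $\kappa^k_j$ be the dimension of the space of invariant classes $v$ for which some holomorphic $k$-form germ $\alpha$ satisfies
$$df\wedge d\alpha=0,\qquad [\alpha|_{\Phi_t}]=t^jv .$$
Thus $\kappa^0_j=1$ for $j\ge0$ and $\kappa^0_j=0$ for $j<0$. We put $\kappa^{-1}=\kappa^{-1}_j=0$.

Let $c$ be the codimension of the critical locus of $f$, with $c=\infty$ if $df(0)\neq0$. Let $Q^k=H^k(\Omega^\bullet,df\wedge)$ be the holomorphic Koszul cohomology. For $0\le k\le n$,
$$\dim Q^k=\begin{cases}0&\text{if }k<c,\\ \mu&\text{if }k=c=n,\\ \infty&\text{if }c\le k\text{ and }c<n,\end{cases}\tag{1.2}$$
where $\mu$ is the Milnor number. The first two cases are standard. For the third, localize at a minimal prime of height $c$ of the Jacobian ideal. By depth sensitivity and rigidity of Koszul complexes, the localized cohomology is nonzero exactly in degrees $c,\dots,n$. So these $Q^k$ have support of positive dimension.

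Call $(k,p)$ *exceptional* if $1\le p\le n-1$ and $k\in\{p,p+1\}$.

**Theorem A.** *Let $f\neq0$ be any analytic germ with $f(0)=0$, and let $0\le k\le n$. In each of the four categories:*

1. *If $p\le0$, and in particular for Nambu–Poisson cohomology,*
$$\dim H^k_{f,p}=h^k(U)+\dim Q^k .$$
2. *If $(k,p)$ is not exceptional,*
$$\dim H^k_{f,p}=\kappa^k_{k-p}+\kappa^{k-1}_{k-1-p}+\dim Q^k .$$
3. *If $(k,p)$ is exceptional, $H^k_{f,p}$ is infinite-dimensional.*

*Whenever the dimension is finite, the inclusions of analytic forms into formal and smooth forms induce isomorphisms on $H^k_{f,p}$.*

Proposition 6 gives a finer description of the holomorphic groups $H^k_f$, including the infinite-dimensional ones.

By Tougeron's theorem, a formal or smooth germ of finite codimension is polynomial in suitable coordinates. Its Milnor fibre is a bouquet of $(n-1)$-spheres. Theorem A therefore gives the following.

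**Corollary B.** *In any of the four categories, let $f$ be a germ of finite codimension $\mu$ with $f(0)=0$. Let $\kappa=\kappa^{n-1}$ be the number of Jordan blocks of eigenvalue $1$ of the monodromy on $H^{n-1}(\Phi)$. For $n\ge3$, the dimensions of $H^0_f,\dots,H^n_f$ are*
$$1,\ 1,\ 0,\dots,0,\ \kappa,\ \mu+\kappa .$$
*For $n=2$ they are $1,\ r,\ \mu+r-1$, where $r$ is the number of complex branches.*

For example, $x^i+y^j+z^l+xyz$ with $1/i+1/j+1/l<1$ is not quasihomogeneous in any coordinates. It has $\mu=i+j+l-1$ and $\kappa=1$, so the dimensions are $1,1,1,i+j+l$.

On a manifold, the anchor of the Nambu algebroid identifies $(n-1)$-forms with vector fields divisible by the local coefficient $f$ of $\Lambda$. Its cochain complex is thus the complex of sheaves $\mathcal K=(f^{-k}\Omega^k,d)$. We write $H^\bullet_{NP}$ for its hypercohomology. In the smooth case, this is the cohomology of global sections, as in [M1].

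**Theorem C.** *Let $\Lambda\ne0$ be a holomorphic $n$-vector on a connected complex $n$-manifold $X$, with zero divisor $D$. There is a canonical decomposition*
$$H^k_{NP}(X,\Lambda)\cong H^k(X\setminus D,\mathbb C)\oplus R^k,$$
*with $R^k=0$ for $k<\min_{x\in D}c_x$. If all zeros have finite codimension, then $R^k=0$ for $k\ne n$ and $R^n\cong\prod_x\mathbb C^{\mu_x}$.*

*The same holds for the complexified $C^\infty$ cohomology of a real analytic $\Lambda\neq0$ on a connected real analytic manifold $M$. In that case $x$ ranges over the zeros in $M$, and $H^k(X\setminus D)$ is replaced by $\varinjlim_W H^k(W\setminus D)$, where $W$ ranges over the neighbourhoods of $M$ in a complexification.*

**Theorem D.** *Let $\Lambda$ be a smooth $n$-vector on a smooth $n$-manifold $M$, all of whose zeros have finite codimension. Let $S$ be its zero set and $\Sigma\subset S$ the discrete set of singular zeros.*

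1. *For $k\le n-2$ we have $H^k_{NP}\cong H^k(M)\oplus H^{k-1}(S)$. There is an exact sequence*
$$\begin{aligned}0\to H^{n-1}(M)\oplus H^{n-2}(S)&\to H^{n-1}_{NP}\to\prod_{x\in\Sigma}\mathbb R^{\kappa_x}\\ \to H^n(M)\oplus H^{n-1}(S)&\to H^n_{NP}\to\prod_{x\in\Sigma}\mathbb R^{\kappa_x+\mu_x}\to0 .\end{aligned}$$
2. *If $M$ is compact, $\Lambda$ becomes real analytic after a diffeomorphism and multiplication by a positive function. These operations preserve $H_{NP}$, so Theorem C computes it in all degrees.*

**Conventions.** We complexify coefficients in the real cases. The coefficient ring $\mathcal F$ is then $\mathcal O=\mathbb C\{x\}$, its completion $\hat{\mathcal O}$, or the ring $\mathcal E$ of complex-valued smooth germs on $\mathbb R^n$. Each is faithfully flat over $\mathcal O$. For $\mathcal E$ this is Malgrange's theorem [Ma, Ch. VI].

## 2. Two exact sequences

Let $\mathcal N$ be a module over the ring $\mathcal D$ of germs of holomorphic differential operators. In this section, forms have coefficients in $\mathcal N$. We write $H^k_p(\mathcal N)$ and $Q^k(\mathcal N)$ for the cohomology of $\delta$ and of $df\wedge$. Assume that $f$ is injective on $\mathcal N$ and that $(\Omega^\bullet,d)$ is exact in positive degrees.

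Put
$$Y^k=\{\alpha\in\Omega^k:df\wedge d\alpha=0\},\qquad Z^k=\{\omega\in\Omega^k:d\omega=0,\ df\wedge\omega=0\},$$
$$B^k=Z^k/(df\wedge d\Omega^{k-2}).$$
For $k\ge1$ we have $Z^k=dY^{k-1}$. For $k\ge2$, define Brieskorn's operators on $B^k$ by
$$a[\omega]=[f\omega],\qquad b[d\alpha]=[df\wedge\alpha].$$
The operator $a$ is well defined because $f\,df\wedge d\gamma=df\wedge d(f\gamma)$. If $d\alpha=df\wedge d\gamma$, then $\alpha+df\wedge\gamma=d\eta$ for some $\eta$, so $df\wedge\alpha=df\wedge d\eta$. Hence $b$ is well defined too.

Since $(a+b)[d\alpha]=[d(f\alpha)]$, we have $b(a+b)=ab$. Therefore
$$(a-sb)\,b=b\,\bigl(a-(s-1)b\bigr)\qquad(s\in\mathbb Z).\tag{2.1}$$

Fix $k,p$ and put $s=k-p$. For $\gamma\in\Omega^{k-1}$, direct calculation gives
$$d(\delta\gamma)=s\,df\wedge d\gamma,\qquad\delta(d\gamma)=-s\,df\wedge d\gamma.\tag{2.2}$$
Let $\bar H^k_p$ be the quotient of $H^k_p$ by the classes of the cocycles in $df\wedge d\Omega^{k-2}$. Then $\bar H^k_p=H^k_p$ if $k\le1$, and also if $s\ne1$, by (2.2) one degree lower. In particular, equality holds for all non-exceptional pairs.

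**Lemma 1.** *For $k\ge1$ there is an exact sequence, compatible with multiplication by $f$,*
$$0\to B^k/(df\wedge Y^{k-1})\to Q^k(\mathcal N)\to\ker(b\,|\,B^{k+1})\to0.\tag{2.3}$$
*If $s\ne0$ or $k=n$, there is also an exact sequence*
$$0\to B^k/\delta Y^{k-1}\to\bar H^k_p(\mathcal N)\to\ker(a-sb\,|\,B^{k+1})\to0.\tag{2.4}$$
*For $k\ge2$, the left terms are the cokernels of $b$ and of $a-(s-1)b$ on $B^k$. If $(\Omega^\bullet,d)$ is also exact in degree $0$, then $a,b$ are defined in every degree, $B^0=0$, and all these assertions hold for every $k\ge0$.*

*Proof.* In both sequences, the right-hand map is $\alpha\mapsto[d\alpha]$.

Consider (2.4). Wedging $\delta\alpha=0$ with $df$ and cancelling $f$ shows that cocycles lie in $Y^k$. For $\alpha\in Y^k$ we have
$$[\delta\alpha]=(a-sb)[d\alpha].$$
Together with (2.2), this shows that the right-hand map is well defined.

Suppose $s\ne0$. If $\delta\alpha=df\wedge d\gamma$, then $\alpha+d\gamma/s$ is a cocycle with the same differential as $\alpha$. So the map is onto. If a cocycle satisfies $d\alpha=df\wedge d\gamma$, then $\alpha-\delta\gamma/s$ is a closed cocycle, and hence lies in $Z^k$. So the kernel is the image of $Z^k$. For $k=n$, both statements are trivial for every $s$.

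Finally, if $\delta\gamma+df\wedge d\eta\in Z^k$, wedging with $df$ gives $\gamma\in Y^{k-1}$. Conversely, $\delta Y^{k-1}\subset Z^k$. This identifies the left term.

Now consider (2.3). If $df\wedge\alpha=df\wedge d\gamma$, then $\alpha-d\gamma$ is a Koszul cocycle, which gives surjectivity. If a Koszul cocycle satisfies $d\alpha=df\wedge d\gamma$, then $\alpha+df\wedge\gamma\in Z^k$. Moreover, $Z^k\cap(df\wedge\Omega^{k-1})=df\wedge Y^{k-1}$. This identifies the kernel. Compatibility with $f$ follows from $d(f\alpha)=f\,d\alpha$ for Koszul cocycles.

The descriptions as cokernels follow from the definitions of $a$ and $b$. The restrictions on $k$ were used only to ensure that the closed forms involved are exact, which proves the last assertion. ∎

## 3. The infinite-dimensional groups

**Lemma 2.** *For $\mathcal F=\mathcal O,\hat{\mathcal O},\mathcal E$, the space $H^k_p(\mathcal F)$ is infinite-dimensional if $(k,p)$ is exceptional or if $\dim Q^k=\infty$.*

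*Proof.* Let $1\le p\le n-1$. Choose a component $D_0$ of the complex hypersurface $\{f=0\}$. Order the coordinates so that $dx_1\wedge\dots\wedge dx_{n-1}$ is not identically zero on its regular part. For a nonzero polynomial $P$, put
$$\eta=P(x_1)\,dx_1\wedge\dots\wedge dx_p .$$
Both $\eta$ and $df\wedge\eta$ are cocycles. The residue of $(df/f)\wedge\eta$ along $D_0$ is a nonzero multiple of $\eta|_{D_0}\neq0$. Hence $df\wedge\eta$ is not divisible by $f$ over $\mathcal O$, nor over $\mathcal F$ by faithful flatness.

Coboundaries in degrees $p$ and $p+1$ have the forms $d(f\beta)$ and $f\,d\beta$. If either cocycle were a coboundary, $df\wedge\eta$ would be divisible by $f$. Since $P$ is arbitrary, this settles the exceptional pairs.

Now let $(k,p)$ be non-exceptional with $\dim Q^k=\infty$. Then $k\geq1$, and both sequences of Lemma 1 apply. The space $Q^k(\mathcal F)=Q^k\otimes_{\mathcal O}\mathcal F$ contains $Q^k$. It is killed by a power of $f$, because $f$ lies in the radical of the Jacobian ideal. So one of the outer terms of (2.3) is infinite-dimensional, and $f$ is nilpotent on it.

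A nilpotent operator on an infinite-dimensional space has infinite-dimensional kernel and cokernel. Hence one of
$$\ker a\cap\ker b\subset B^{k+1},\qquad B^k/(fB^k+df\wedge Y^{k-1})$$
is infinite-dimensional. The first is a subspace of the right term of (2.4). The second is a quotient of its left term. ∎

## 4. The holomorphic case

In this section $\mathcal N=\mathcal O$.

### 4.1 Periods

For $k\ge1$, consider the period map
$$\omega\longmapsto\bigl(t\mapsto[(\omega/df)|_{\Phi_t}]\in H^k(\Phi_t)\bigr),\qquad\omega\in Z^{k+1}.$$
Let $G$ be Deligne's regular singular meromorphic extension of the Gauss–Manin connection on $H^k(\Phi_t)$. We use the following theorem, which allows arbitrary singularities.

**Barlet–Saito** [BS, Theorem 1 and §2.3]. *Let $A^\bullet=(\ker(df\wedge),d)$. The kernel of the period map on $H^{k+1}(A^\bullet)$ is killed by a power of $a$ and by a power of $b$. Its image is a lattice in $G$, that is, a free $\mathbb C\{t\}$-submodule of rank $h^k(\Phi)$.*

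By (2.3), the kernel of the surjection $B^{k+1}\to H^{k+1}(A^\bullet)$ is $\ker b$, which is killed by a power of $a$. We obtain
$$0\to T^{k+1}\to B^{k+1}\to E^{k+1}\to0,\tag{4.1}$$
where $E^{k+1}$ is a lattice in $G$, and both $a$ and $b$ are nilpotent on $T^{k+1}$.

**Lemma 3.** *Let $k\geq1$. On $E=E^{k+1}$, the operator $b$ is injective and $\dim E/bE=h^k(\Phi)$. For $s\in\mathbb Z$,*
$$\dim\ker(a-sb\,|\,E)=\kappa^k_s,\qquad\dim\operatorname{coker}(a-sb\,|\,E)=\kappa^k_s+h^k(\Phi).$$

*Proof.* For $\alpha\in Y^k$, the period of $b[d\alpha]$ is $[\alpha|_{\Phi_t}]$, whose derivative is the period of $d\alpha$. So on $E$ we have
$$a=t,\qquad\partial_tb=1,\qquad a-sb=(t\partial_t-s)b .$$
Thus $b$ maps $E$ bijectively onto the $\mathbb C\{t\}$-submodule
$$E'=\{[\alpha|_{\Phi_t}]:\alpha\in Y^k\}\subset E.$$
The solutions of $t\partial_t-s$ in $G$ are the sections $t^sv$ with $v$ invariant. This gives the dimension of the kernel.

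By (2.3) in degree $k+1$, a power of $t$ kills $E/E'$, so $E'$ is a lattice. Let $V^N=t^NV^0$ be the Deligne lattice with residue eigenvalues in $[N,N+1)$. Choose $N>|s|$ with $V^N\subset E'$. Both $t\partial_t$ and $t\partial_t-s$ are bijective on $V^{N+1}$, as one sees term by term in the power series expansion.

It follows that $\partial_t$ induces an isomorphism $E'/V^{N+1}\cong E/V^N$. Hence
$$\dim E/E'=\dim V^N/V^{N+1}=h^k(\Phi).$$
Finally, $t\partial_t-s:E'\to E$ has the same kernel and cokernel as the induced map $E'/V^{N+1}\to E/V^{N+1}$ of finite-dimensional spaces. This gives the dimension of the cokernel. ∎

**Proposition 4.** *Theorem A(2) holds over $\mathcal O$.*

*Proof.* By Lemma 2, we may assume $\dim Q^k<\infty$. By (1.2), $Q^j=0$ for $j\le\min(k,n-1)$. Sequence (2.3), together with $B^{n+1}=0$, shows that $b$ is injective on $B^j$ for $2\le j\le k+1$. As $b$ is nilpotent on $T^j$, these $T^j$ vanish.

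For $k\ge2$, Lemma 3 and (2.3) give $\dim Q^k=h^{k-1}(\Phi)$. Lemma 3 and (2.4) then give
$$\dim H^k_p=\dim\bar H^k_p=\kappa^k_s+\kappa^{k-1}_{s-1}+\dim Q^k .$$

For $k=1$, write $f=g^m$ with $m$ maximal. The factorization theorem of Mattei and Moussu [MM] says that $Y^0=\mathbb C\{g\}$. Hence $B^1=\mathbb C\{g\}\,dg$. Since $\delta(g^j)=(j+pm)g^{j+m-1}dg$, we get, for every $f$,
$$\dim B^1/\delta Y^0=m-1+\kappa^0_{-p}.\tag{4.2}$$
Here $Q^1=0$ forces $m=1$, and (2.4) gives the formula.

For $k=0$, the equation $\delta h=0$ says that $f^ph$ is constant. Its solution space has dimension $\kappa^0_{-p}$. ∎

### 4.2 A splitting

**Proposition 5.** *Let $D$ be any effective divisor on a complex manifold $X$. The complex $\mathcal K=(\Omega^k_X(kD),d)$ has a canonical subcomplex $\mathcal L$ whose inclusion into $\Omega^\bullet_X(*D)$ is a quasi-isomorphism.*

*Proof.* We use two results of M. Saito on the Hodge filtration $F_\bullet$ of $\mathcal O_X(*D)$. First,
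$$F_{-1}=0,\qquad\mathcal O_X\subset F_0,\qquad F_j\subset\mathcal O_X((j+1)D_{\rm red});$$
see [S1]. Second, filter the de Rham complex by $F^i=(\Omega_X^k\otimes F_{k-i})_k$. Let $\pi:\tilde X\to X$ be a projective log resolution of $D$ that is an isomorphism outside $D$. Such a resolution exists locally on $X$. By [S2, Theorem 1], there is an isomorphism in the filtered derived category
$$(\Omega_X^\bullet(*D),F)\simeq R\pi_*\bigl(\Omega_{\tilde X}^\bullet(\log\pi^{-1}D),\sigma\bigr),$$
where $\sigma^i$ consists of the terms of degree at least $i$.

Consequently,
$$\Omega^\bullet_X(*D)/F^1\simeq R\pi_*\mathcal O_{\tilde X}\simeq\mathcal O_X$$
has cohomology only in degree $0$. That cohomology consists of the meromorphic functions $h$ with $dh\in\Omega_X^1\otimes F_0$. Then $dh$ has at most simple poles, so $h$ is holomorphic. Conversely, every holomorphic $h$ has this property.

Define
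$$\mathcal L=[\mathcal O_X\to\Omega_X^1\otimes F_0\to\Omega_X^2\otimes F_1\to\cdots]\subset\mathcal K .$$
We have shown that $\mathcal L/F^1\to\Omega_X^\bullet(*D)/F^1$ is a quasi-isomorphism. Hence so is $\mathcal L\to\Omega_X^\bullet(*D)$. ∎

By Grothendieck's comparison theorem [Gr], $\Omega_X^\bullet(*D)\simeq Rj_*\mathbb C$, where $j:X\setminus D\hookrightarrow X$. In particular, $\Omega^\bullet[1/f]$ computes $H^\bullet(U)$.

Let $s\ge k$. By Proposition 5, every class in $H^k(U)$ is represented by a closed form $\alpha/f^s$ with $\alpha$ holomorphic. Every invariant class $v\in H^k(\Phi)$ is the restriction of such a class. The corresponding $\alpha$ lies in $Y^k$ and satisfies $[\alpha|_{\Phi_t}]=t^sv$. Therefore
$$\kappa^k_s=\kappa^k\qquad(s\ge k).\tag{4.3}$$
By (1.1) and (4.3), part (1) of Theorem A follows from part (2). This proves Theorem A over $\mathcal O$.

**Proposition 6.** *Put $T^1=0$. For every nonzero holomorphic germ $f$ with $f(0)=0$ and every $k\ge1$, there is an isomorphism of vector spaces*
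$$H^k_f\cong H^k(U)\oplus\tilde H^{k-1}(\Phi)\oplus\operatorname{coker}\bigl(a-(k-1)b\,|\,T^k\bigr)\oplus\ker\bigl(a-kb\,|\,T^{k+1}\bigr).$$

*Proof.* For $s=k$, the forms $\alpha$ just constructed satisfy $(a-kb)[d\alpha]=0$ in $B^{k+1}$. So for every $k\geq1$, the map
$$\ker(a-kb\,|\,B^{k+1})\to\ker(a-kb\,|\,E^{k+1})$$
is onto. The connecting map in the snake lemma for $a-kb$ on (4.1) therefore vanishes. Thus the kernel on $B^{k+1}$ is an extension of the kernels on $T^{k+1}$ and $E^{k+1}$, and likewise for the cokernel.

Apply this to both outer terms of (2.4), and use Lemma 3, (4.3) and (1.1). For the left term when $k=1$, use (4.2) and the fact that $\Phi$ has $m$ components. ∎

## 5. Formal and smooth coefficients

Let $\mathcal F=\hat{\mathcal O}$ or $\mathcal E$. We use the following result.

**Comparison theorem.** *For a regular holonomic $\mathcal D$-module $\mathcal M$, the natural map*
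$$R\mathrm{Hom}_{\mathcal D}(\mathcal M,\mathcal O)\to R\mathrm{Hom}_{\mathcal D}(\mathcal M,\mathcal F)$$
*is an isomorphism.*

This is due to Kashiwara–Kawai [KK, Ch. VI] for formal solutions and to Kashiwara [Ka, §8] for smooth solutions; see also [KS, §10]. Apply it to the holonomic dual of the regular holonomic module $\mathcal O[1/f]$. The two sides become de Rham complexes, and we obtain a quasi-isomorphism
$$\Omega^\bullet(\mathcal O)[1/f]\longrightarrow\Omega^\bullet(\mathcal F)[1/f].\tag{5.1}$$
We must pass from unbounded pole order to the complexes $K_p$.

*Proof of Theorem A for $\mathcal F$.* Put $e=c$ if $c<n$, and $e=\infty$ otherwise. By Lemma 2, it suffices to show that $H^k_p(\mathcal O)\to H^k_p(\mathcal F)$ is bijective for non-exceptional $(k,p)$ with $k<e$.

Let $\mathcal N=\mathcal F/\mathcal O$. Its de Rham complex is acyclic by the Poincaré lemma. It is flat over $\mathcal O$, since $\mathcal F$ is faithfully flat. In particular, $f$ is injective on $\mathcal N$, and Lemma 1 applies in all degrees.

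Flatness also gives $Q^k(\mathcal N)=Q^k\otimes\mathcal N$. Since $\mathcal N=\mathfrak m\mathcal N$ for the maximal ideal $\mathfrak m$, tensoring with $\mathcal N$ kills modules of finite length. Hence
$$Q^k(\mathcal N)=0\qquad(k<e).\tag{5.2}$$

*Step 1: $H^k_p(\mathcal N)=0$ for $p\le0$ and $k<e$.* Work with coefficients in $\mathcal N$. The quotient $K_{p-1}/K_p$ is $\Omega^\bullet(\mathcal N/f\mathcal N)$, with differential $(p-1-k)\,df\wedge$ in degree $k$. For $p\le0$ these scalars are nonzero. By (5.2) and the sequence
$$0\to\mathcal N\xrightarrow{f}\mathcal N\to\mathcal N/f\mathcal N\to0,$$
the quotient is exact in degrees $<e-1$. Taking extensions and the union, the same holds for $\Omega^\bullet(\mathcal N)[1/f]/K_p$. The complex $\Omega^\bullet(\mathcal N)[1/f]$ is acyclic by (5.1), and the claim follows.

*Step 2: arbitrary $p$.* Let $k<e$. By (5.2) and (2.3), $b$ is bijective on $B^k(\mathcal N)$ and injective on $B^{k+1}(\mathcal N)$. By Step 1 and (2.4), for all large integers $s$, the operator $a-sb$ is surjective on $B^k(\mathcal N)$ and injective on $B^{k+1}(\mathcal N)$.

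Relation (2.1) passes both properties from $s$ to $s-1$. So they hold for every integer $s$. Applying (2.4) again gives, for every $p$,
$$\bar H^k_p(\mathcal N)=0\qquad\text{if }k<e\text{ and }(k\ne p\text{ or }k=n).\tag{5.3}$$

*Step 3: the connecting maps vanish.* Let $k<e$. If $k\ne p$, every class in $H^k_p(\mathcal N)$ is represented by some $df\wedge d\eta$, by (5.3). If $k=p$, cocycles are closed, hence of the form $d\eta$. In both cases, lifting $\eta$ to $\mathcal F$ lifts the cocycle to a cocycle. The long exact sequence therefore yields
$$0\to H^k_p(\mathcal O)\to H^k_p(\mathcal F)\to H^k_p(\mathcal N)\to0\qquad(k<e).$$
For non-exceptional pairs, the last term vanishes. This follows from Step 1 when $k=p=0$, and from (5.3) otherwise. ∎

**Remark.** Monnier's proof rests on the vanishing of $B^k$ for $2\le k\le n-1$. As he suspected, this fails for smooth forms. Take $f=x_1^2+x_2^2-x_3^2$, the angle $\theta$ in the $(x_1,x_2)$-plane, and a smooth function $\varphi$ vanishing exactly on $(-\infty,0]$. Then $\varphi(f)\,df\wedge d\theta$ is smooth. Its class in $B^2(\mathcal E)$ is nonzero, because $d\theta$ is not exact on the positive level sets of $f$.

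## 6. Global results

*Proof of Theorem C.* Put $\mathcal R=\mathcal K/\mathcal L$. By Proposition 5, the natural map
$$\mathcal K\to\Omega_X^\bullet(*D)\oplus\mathcal R$$
is a quasi-isomorphism. Grothendieck's theorem gives the decomposition, with $R^k=\mathbb H^k(X,\mathcal R)$.

The complex $\mathcal R$ vanishes outside $D$. By Theorem A(1), its $k$-th cohomology at $x\in D$ has dimension $\dim Q^k_x$. The assertions about $R^k$ now follow from (1.2) and the hypercohomology spectral sequence. In the finite-codimension case, the only cohomology sheaf of $\mathcal R$ lies in degree $n$ and has discrete support.

In the real analytic case, let $\mathcal K^\infty$ be the complexified smooth complex, and let $\mathcal K^\infty[1/f]$ be the complex of smooth forms with poles of any order. By (5.1) and Proposition 5, the composite
$$\mathcal L|_M\subset\mathcal K^\infty\subset\mathcal K^\infty[1/f]$$
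is a quasi-isomorphism. The same argument applies, using the smooth case of Theorem A. Finally,
$$\mathbb H^k(M,(Rj_*\mathbb C)|_M)=\varinjlim_WH^k(W\setminus D,\mathbb C).\qquad∎$$

*Proof of Theorem D(1).* Let $\mathcal A^\bullet$ be the sheaves of real smooth forms, and let $\mathcal A_0^\bullet$ be the subsheaves of forms vanishing near $S$. Choose a Riemannian metric and put $\ell=\log\|\Lambda\|$ on $M\setminus S$. Locally, $d\ell$ differs from $df/f$ by an exact smooth form. Define
$$\mathcal C^k=\mathcal A^k\oplus\mathcal A_0^k\oplus\mathcal A^{k-1},\qquad d(\alpha,\beta,\gamma)=(d\alpha,\ d\beta,\ \beta-d\gamma).$$
The last two summands form the shifted cone of $\mathcal A_0^\bullet\to\mathcal A^\bullet$. Hence $\mathcal C\simeq\mathbb R_M\oplus\mathbb R_S[-1]$.

The formula
$$(\alpha,\beta,\gamma)\mapsto\alpha+\ell\beta+d\ell\wedge\gamma$$
defines a chain map $\mathcal C\to\mathcal K$. It is a quasi-isomorphism outside $S$. At a point of $S$, it sends the two generators of the stalk cohomology to $1$ and $df/f$. These classes are nonzero, since $f$ does not divide $df$.

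By Corollary B, the cone of this map has cohomology supported on $\Sigma$, in degrees $n-1$ and $n$ only. The stalks have dimensions $\kappa_x$ and $\kappa_x+\mu_x$. The long exact hypercohomology sequence gives the result, because $H^{n+1}(M)=H^n(S)=0$. ∎

*Proof of Theorem D(2).* We use Moser's path method. Give $M$ a real analytic structure. Analytic $n$-vectors are dense among smooth ones, by the Grauert–Morrey embedding theorem and polynomial approximation. They remain dense when finitely many jet conditions are prescribed.

The set $\Sigma$ is finite. Take $N\geq2$ with $N\ge\mu_x+2$ for all $x\in\Sigma$. Choose an analytic $\Lambda'$ that is $C^{N+1}$-close to $\Lambda$ and has the same $N$-jets on $\Sigma$. Write $f_t=f+th$ for a local coefficient of $\Lambda_t=\Lambda+t(\Lambda'-\Lambda)$, where $0\le t\le1$.

In coordinates $y$ centred at a point of $\Sigma$, the Jacobian ideal $J_f$ contains $\mathfrak m^\mu$. So $|df|\ge C|y|^\mu$ on a fixed neighbourhood, while $|dh|\le\varepsilon|y|^N$ with $\varepsilon$ small. Outside these neighbourhoods, transversality is an open condition. Hence every $\Lambda_t$ vanishes transversally away from $\Sigma$.

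We claim that
$$h+\xi_tf_t=u_tf_t$$
can be solved locally on $M\times[0,1]$ for a smooth vector field $\xi_t$ and a smooth function $u_t$. Away from $\Sigma$, this holds because $f_t$ and its partial derivatives have no common zero.

At a point of $\Sigma$, we have $\partial_ih\in\mathfrak mJ_f$. Thus $\nabla f_t=(I+tP)\nabla f$ for a smooth matrix $P$ vanishing at that point. The matrix $I+tP$ is invertible nearby and $h\in J_f$, so the equation is solvable there with $u_t=0$.

A partition of unity gives a global $\xi_t$. The flow of $\partial_t+\xi_t$ preserves the ideal generated by $f_t$. Its time-one map therefore pulls $\Lambda'$ back to a positive multiple of $\Lambda$. The complex $\mathcal K$ depends only on this ideal, which completes the proof. ∎
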